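\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\allowdisplaybreaks

\title{Krall-Type Orthogonal Polynomials and Painlev\'e Equations:\\ An Elementary Proof of Haine's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krall-type polynomials arise when a mass $1/t$ is added at an endpoint of the Laguerre or Jacobi weight, or at both endpoints of the Gegenbauer weight. Using isomonodromic deformations, Haine [\textit{SIGMA} \textbf{22} (2026), 114] proved that their recurrence relations and second-order differential equations are determined by solutions of integrable cases of the Painlev\'e III and V equations. We give a short elementary proof. Up to normalization, the Painlev\'e function is the difference of two fractions $N/(t+N)$, where $N$ takes two consecutive values of the Christoffel--Darboux kernel at the mass point. The first integral of the Painlev\'e equation is then the discriminant of a quadratic equation. One argument covers the Laguerre and Jacobi cases, and the Gegenbauer case follows by a change of variable.

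\medskip\noindent
\textit{2020 Mathematics Subject Classification:} 33C45; 34M55
\end{abstract}

\section{Introduction}

Let $\alpha,\beta>-1$ and $t>0$. We consider the measure $\sigma$ obtained from a classical probability density $w$ by adding a mass $1/t$ at each of the indicated points:
\begin{alignat*}{3}
&(a)\quad w=\frac{x^\alpha {\rm e}^{-x}}{\Gamma(\alpha+1)} &&\text{on } (0,\infty),\quad &&\text{mass at } 0,\\
&(b)\quad w=\frac{\Gamma(\alpha+\beta+2)}{\Gamma(\alpha+1)\Gamma(\beta+1)}x^\beta(1-x)^\alpha\quad &&\text{on } (0,1), &&\text{mass at } 0,\\
&(c)\quad w=\frac{\Gamma(\alpha+3/2)}{\sqrt\pi\,\Gamma(\alpha+1)}\bigl(1-x^2\bigr)^\alpha &&\text{on } (-1,1),\quad &&\text{masses at } \pm1.
\end{alignat*}
The monic orthogonal polynomials $p_n$ of $\sigma$ are said to be of Krall--Laguerre, Krall--Jacobi and Krall--Gegenbauer type, respectively. Special cases go back to H.L.~Krall~\cite{Kr}, and the general families to Koornwinder~\cite{Ko}. With $h_n=\int p_n^2\dd\sigma$, their recurrence relation is
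\begin{gather}
xp_n=p_{n+1}+b_np_n+a_np_{n-1},\qquad a_n=h_n/h_{n-1}.\label{re}
\end{gather}

They also satisfy a differential equation of a kind introduced by Laguerre~\cite{La}. Let $W$ be $x^2$, $x^2(1-x)$ or $(1-x^2)^2$ in the three cases, and put $2V=Ww'/w$. For $x$ in the upper half-plane, let $v(x)$ be the analytic continuation of $w$, and set
\begin{gather}
\varepsilon_n(x)=\int\frac{p_n(s)}{x-s}\dd\sigma(s),\qquad
h_n\Theta_n=W(\varepsilon_np_n'-p_n\varepsilon_n')+2V\varepsilon_np_n.\label{theta}
\end{gather}
\emph{Laguerre's equation} is the second-order equation whose solutions are spanned by $\varepsilon_n/v$ and $p_n$. The Wronskian of this pair is $h_n\Theta_n/(Wv)$, so by Abel's formula the equation has the form
\begin{gather}
W\Theta_ng''+[(2V+W')\Theta_n-W\Theta_n']g'+K_ng=0.\label{lae}
\end{gather}

Haine~\cite{H} discovered that the dependence of \eqref{re} and \eqref{lae} on $t$ is governed by the Painlev\'e equations
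\begin{align*}
(P_{\rm III})\quad \ddot q&=\frac{\dot q^2}{q}-\frac{\dot q}{t}+\frac{aq^2+b}{t}+cq^3+\frac dq,\\
(P_{\rm V})\quad \ddot q&=\left(\frac1{2q}+\frac1{q-1}\right)\dot q^2-\frac{\dot q}{t}+\frac{(q-1)^2}{t^2}\left(aq+\frac bq\right)+\frac{cq}{t}+\frac{d\,q(q+1)}{q-1},
\end{align*}
where the dot is $\mathrm d/\mathrm dt$. The relevant cases are $b=d=0$ for $P_{\rm III}$ and $c=d=0$ for $P_{\rm V}$. They are called integrable because they have elementary first integrals, which were found by Luka\v{s}evi\v{c}; see~\cite{GLS}. Our purpose is to give a direct proof of the following result.

\begin{Theorem}[{Haine~\cite[Theorem 1.1]{H}}]\label{main}
In each of the cases $(a)$, $(b)$, $(c)$, there are rational functions $q_n(t)$, $n\geq1$, which completely determine the recurrence relation \eqref{re} and the differential equation \eqref{lae}, and which solve, respectively,
\begin{itemize}
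\item[$(a)$] $P_{\rm III}$ with $a=-\dfrac{2n+1+\alpha}{(\alpha+1)^2}$, \ $c=\dfrac1{(\alpha+1)^2}$, \ $b=d=0$;
\item[$(b)$] $P_{\rm V}$ with $a=\dfrac{(2n+\alpha+\beta+1)^2}{2(\beta+1)^2}$, \ $b=-\dfrac{\alpha^2}{2(\beta+1)^2}$, \ $c=d=0$;
\item[$(c)$] $P_{\rm V}$ with $a=\dfrac{(2n+2\alpha+1)^2}{8(\alpha+1)^2}$, \ $b=-\dfrac1{8(\alpha+1)^2}$, \ $c=d=0$.
\end{itemize}
\end{Theorem}

We prove it in the precise form of \cite[Theorems 3.1, 4.1 and 5.8]{H}. That is, we compute $q_n$, characterize it by its behavior as $t\to\infty$, and write $a_n$, $b_n$ and \eqref{lae} rationally in terms of $t$, $q_n$ and $\dot q_n$.

The proof in~\cite{H} shows that the monodromy of \eqref{lae} does not depend on the masses, derives the Schlesinger equations, and eliminates the auxiliary unknowns case by case. Case $(c)$ is obtained there from a system of partial differential equations for two unequal masses. That system is a separate result of~\cite{H}, which we neither use nor reprove. Our argument needs no monodromy and no deformation equations, because the dependence on $t$ is explicit from the start.

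Section~\ref{sec2} contains the proof for one jump. Sections~\ref{sec3} and~\ref{sec4} insert the constants of cases $(a)$ and $(b)$, and Section~\ref{sec5} reduces $(c)$ to $(b)$. Section~\ref{sec6}, which is not needed for Theorem~\ref{main}, converts our formulas into those of~\cite{H}.

The tools are classical. The formula for adding a point mass is Uvarov's~\cite{U}. Huertas, Marcell\'an and Rafaeli~\cite{HMR} combine it with the kernel values used below to study the zeros as functions of the mass. Koornwinder~\cite{Ko} wrote $p_n$ as a first-order operator applied to a classical polynomial, and showed how this leads to a second-order equation. In \cite[Section~6]{H}, his formula is deduced from the Painlev\'e description. The quadratic transformation of Section~\ref{sec5} is also known~\cite{Koe,Ko}. Magnus, Ndayiragije and Ronveaux~\cite{MNR} computed \eqref{lae} in cases $(a)$ and $(b)$, without the link to the Painlev\'e equations. What we add is the observation that the single function $r_n$ in \eqref{ry} gives the recurrence, the differential equation and, through the quadratic relation \eqref{quad}, the Painlev\'e equation.

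\section{Kernel polynomials and the addition of one jump}\label{sec2}

In this section we treat cases $(a)$ and $(b)$ together, using the constants
\[
\begin{array}{c|ccccc}
&\eta&\kappa&m_n&\gamma_n=m_n+\eta n&\nu_n=n(m_n-\eta\kappa)\\ \hline
(a)&0&\alpha+1&1&1&n\\
(b)&1&\beta+1&n+\alpha+\beta+1&2n+\alpha+\beta+1&n(n+\alpha)
\end{array}
\]
Note that $m_{n+1}=m_n+\eta$, and that $\gamma_n-\eta$ and $\nu_n$ are positive for $n\geq1$. We put $e_0=0$ and $e_n=\nu_n/\gamma_n$ for $n\geq1$. Throughout the paper, $D=t\,\mathrm d/\mathrm dt$, and $P_n$, $H_n$, $A_n$, $B_n$ are the counterparts of $p_n$, $h_n$, $a_n$, $b_n$ for the weight $w$ alone.

With $\phi=x(1-\eta x)$ and $\psi=\kappa-m_1x$, the Laguerre and Jacobi weights and polynomials satisfy (see \cite[Sections~4.2 and~5.1]{Sz})
\begin{gather}
(\phi w)'=\psi w,\qquad \phi P_n''+\psi P_n'+nm_nP_n=0.\label{cl}
\end{gather}
The weight $xw$ belongs to the same family. Hence its orthogonal polynomial of degree $n$ is annihilated by the operator
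\[
L_ng=\phi g''+(\psi+1-\eta x)g'+nm_{n+1}g,
\]
and we have $L_n=L_{n-1}+\gamma_n$. Finally, let
\[
k_n(x)=\sum_{i<n}\frac{P_i(0)P_i(x)}{H_i},\qquad N_n=k_n(0),
\]
so that $\int k_nfw\dd x=f(0)$ for every polynomial $f$ of degree less than $n$. The zeros of $P_i$ lie in the open interval of orthogonality, so $P_i(0)\neq0$. Thus $0=N_0<1=N_1<N_2<\cdots$.

\begin{Theorem}\label{one}
Let $n\geq1$, or let $n=0$ and $\gamma_0\neq0$. Define
\begin{gather}
r_n=\frac{\kappa N_n}{t+N_n},\qquad
y_n=\frac{r_{n+1}-r_n}{\gamma_n}=\frac{\lambda_nt}{(t+N_n)(t+N_{n+1})},\label{ry}
\end{gather}
where $\lambda_n=\kappa(N_{n+1}-N_n)/\gamma_n$. Then
\begin{gather}
2r_n=\kappa\left(\frac{Dy_n}{y_n}+1\right)-\gamma_ny_n,\label{rfromy}\\
\kappa^2\left(\frac{Dy_n}{y_n}\right)^2=(\kappa-\gamma_ny_n)^2-4\nu_ny_n,\label{FI}
\end{gather}
and Laguerre's equation \eqref{lae} is
\begin{gather}
(x-y_n)L_ng=\phi g'+(\eta nx+r_n)g.\label{ode}
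\end{gather}
The recurrence coefficients are $b_0=B_0-r_1/m_1$ and, for $n\geq1$,
\begin{gather}
a_n=A_n\left(1+\frac{r_n}{e_n}\right)\left(1-\frac{r_n}{e_{n-1}+\kappa}\right),\qquad
b_n=B_n+\frac{r_n}{\gamma_n-\eta}-\frac{r_n+\gamma_ny_n}{\gamma_n+\eta}.\label{ab}
\end{gather}
\end{Theorem}

By \eqref{rfromy}, the function $y_n$ determines $r_n$, and therefore \eqref{ode} and \eqref{ab}. As $t\to\infty$, both $r_n$ and $y_n$ tend to $0$, and we recover $A_n$, $B_n$ and the classical equation in \eqref{cl}.

The proof uses three short lemmas. The first collects classical identities, which we derive from \eqref{cl}.

\begin{Lemma}\label{lemS}
For $n\geq1$, the polynomial $S_n=-P_n(0)k_n/(\kappa N_n)$ satisfies
\begin{gather}
L_nP_n=(1-\eta x)P_n'+\eta nP_n=\nu_nS_n,\qquad L_nS_n=\gamma_nS_n,\label{S1}\\
\phi S_n'=(m_nx-\kappa)S_n-P_n.\label{S2}
\end{gather}
Moreover, for $n\geq0$,
\begin{gather}
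e_n(N_{n+1}-N_n)=\kappa N_n.\label{N}
\end{gather}
\end{Lemma}

\begin{proof}
The reproducing property, applied to multiples of $x$, shows that $k_n$ is an orthogonal polynomial of degree $n-1$ for $xw$. Hence $L_{n-1}k_n=0$, that is, $L_nk_n=\gamma_nk_n$. Applying $L_n$ to $k_{n+1}=k_n+P_n(0)P_n/H_n$, we get
\begin{gather}
0=\gamma_nk_n+\frac{P_n(0)}{H_n}L_nP_n.\label{Lk}
\end{gather}
So $L_nP_n$ is a multiple of $S_n$. By \eqref{cl}, $L_nP_n=(1-\eta x)P_n'+\eta nP_n$ and $\kappa P_n'(0)=-nm_nP_n(0)$. The value of $L_nP_n$ at $0$ is therefore $-\nu_nP_n(0)/\kappa=\nu_nS_n(0)$, which proves \eqref{S1}. At $x=0$, \eqref{Lk} becomes \eqref{N}; for $n=0$, both sides of \eqref{N} vanish.

Differentiating \eqref{S1} and using \eqref{cl} gives
\[
\nu_nxS_n'=\phi P_n''+\eta(n-1)xP_n'=(m_nx-\kappa)P_n'-nm_nP_n.
\]
To obtain \eqref{S2}, multiply by $1-\eta x$ and substitute $(1-\eta x)P_n'=\nu_nS_n-\eta nP_n$.
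\end{proof}

\begin{Lemma}[Uvarov]\label{lemU}
For $n\geq0$,
\begin{gather}
p_n=P_n-\frac{P_n(0)}{t+N_n}k_n,\qquad p_n(0)=\frac{tP_n(0)}{t+N_n},\qquad h_n=H_n\frac{t+N_{n+1}}{t+N_n}.\label{U}
\end{gather}
In particular, $p_n=P_n+r_nS_n$ for $n\geq1$.
\end{Lemma}

\begin{proof}
The first formula defines a monic polynomial with the stated value at $0$. Its integral against $f\dd\sigma$, for $\deg f<n$, is $-P_n(0)f(0)/(t+N_n)+P_n(0)f(0)/(t+N_n)=0$, so it is $p_n$. Then $h_n=\int p_nP_n\dd\sigma=H_n+P_n(0)^2/(t+N_n)$, and $P_n(0)^2=H_n(N_{n+1}-N_n)$.
\end{proof}

The third lemma is an integration by parts, of the kind used to construct ladder operators~\cite{CI}.

\begin{Lemma}\label{lemT}
For $n$ as in Theorem~{\rm\ref{one}}, we have $\Theta_n=\gamma_n(y_n-x)$.
\end{Lemma}

\begin{proof}
Fix $x$, write $p=p_n$, $\varepsilon=\varepsilon_n$, and let $f(s)=p(s)^2/(x-s)$. If $\deg Q\leq n$, then $p$ is orthogonal to $(Q(x)-Q(s))/(x-s)$, so $Q(x)\varepsilon(x)=\int Q(s)p(s)(x-s)^{-1}\dd\sigma(s)$. Taking $Q=p$ and $Q=p'$, we find
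\[
\varepsilon p=\int f(s)\dd\sigma(s),\qquad \varepsilon p'-p\varepsilon'=2\varepsilon p'-(\varepsilon p)'=\int f'(s)\dd\sigma(s).
\]
Since $W=x\phi$ and $2V=x(\psi-\phi')$, this gives the first of the identities
\begin{align*}
\frac{h_n\Theta_n(x)}{x}&=\int\bigl[\phi(x)f'(s)+(\psi(x)-\phi'(x))f(s)\bigr]\dd\sigma(s),\\
\frac{\kappa p(0)^2}{tx}&=\int\bigl[\phi(s)f'(s)+\psi(s)f(s)\bigr]\dd\sigma(s).
\end{align*}
The second holds because $(\phi f'+\psi f)w=(\phi fw)'$ has integral zero, so that only the mass contributes. As $\phi(x)-\phi(s)=(x-s)(1-\eta x-\eta s)$, the difference of the two integrands is
\[
2(1-\eta x-\eta s)p(s)p'(s)+(\eta-m_1)p(s)^2.
\]
By orthogonality, its integral is $(-2\eta n+\eta-m_1)h_n=-\gamma_nh_n$. Hence $\Theta_n=\kappa p(0)^2/(th_n)-\gamma_nx$, and the constant term equals $\gamma_ny_n$ by \eqref{U} and \eqref{ry}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
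Since $\kappa-r_n=\kappa t/(t+N_n)$, logarithmic differentiation of \eqref{ry} gives
\[
\kappa\frac{Dy_n}{y_n}=r_n+r_{n+1}-\kappa=2r_n+\gamma_ny_n-\kappa,
\]
which is \eqref{rfromy}. By \eqref{N}, $\nu_n\lambda_n=\kappa^2N_n$. Hence $\nu_ny_n=r_n(\kappa-r_{n+1})$, that is,
\begin{gather}
r_n^2+(\gamma_ny_n-\kappa)r_n+\nu_ny_n=0.\label{quad}
\end{gather}
The discriminant of this quadratic equation for $r_n$ equals $(2r_n+\gamma_ny_n-\kappa)^2$. This is \eqref{FI}.

Next, for $n\geq1$, we apply \eqref{S1} and \eqref{S2} to $p_n=P_n+r_nS_n$:
\begin{align*}
L_np_n&=(\nu_n+\gamma_nr_n)S_n,\\
\phi p_n'+(\eta nx+r_n)p_n&=\bigl[(\nu_n+\gamma_nr_n)x-r_n(\kappa-r_n)\bigr]S_n.
\end{align*}
By \eqref{quad}, the bracket is $(\nu_n+\gamma_nr_n)(x-y_n)$. Thus $p_n$ solves \eqref{ode}, and this is trivially true for $n=0$. By Lemma~\ref{lemT} and the identity $2V+W'=x(\psi+1-\eta x)$, equation \eqref{lae} divided by $-\gamma_nx$ has the same coefficients of $g''$ and $g'$ as \eqref{ode}. Both equations have the solution $p_n$, so they coincide.

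For the recurrence, let $n\geq1$. By \eqref{U} and the definition of $r_n$,
\begin{gather}
\frac{a_n}{A_n}=\frac{t+N_{n+1}}{t+N_n}\cdot\frac{t+N_{n-1}}{t+N_n},\qquad
\frac{t+N_i}{t+N_n}=1+\left(\frac{N_i}{N_n}-1\right)\frac{r_n}{\kappa}.\label{ratio}
\end{gather}
With \eqref{N}, this gives $a_n$. Comparing the coefficients of $x^n$ in \eqref{S2} shows that $S_n$ has leading coefficient $1/(\gamma_n-\eta)$. The coefficient of $x^{n-1}$ in $p_n=P_n+r_nS_n$ therefore gives
\[
\sum_{i<n}(B_i-b_i)=\frac{r_n}{\gamma_n-\eta}.
\]
The formulas for $b_0$ and $b_n$ follow, since $\gamma_1-\eta=m_1$ and $\gamma_{n+1}-\eta=\gamma_n+\eta$.
\end{proof}

It remains to recognize \eqref{FI} as one of the known first integrals of $P_{\rm III}$ and $P_{\rm V}$.

\begin{Lemma}\label{lemP}
Let $y(t)$ be analytic and nonconstant.
\begin{itemize}
\item[$(i)$] The function $q=y/t$ solves $P_{\rm III}$ with $b=d=0$ if and only if $(Dy/y)^2=cy^2+2ay+C$ for some constant $C$.
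\item[$(ii)$] The function $q=1-y$ solves $P_{\rm V}$ with $c=d=0$ if and only if $(Dy/y)^2=2aq^2+Cq-2b$ for some constant $C$.
\end{itemize}
In either case, given the parameters and $\lambda\neq0$, at most one solution satisfies $y\sim\lambda/t$ as $t\to+\infty$.
\end{Lemma}

\begin{proof}
Solve each relation for $C$ and differentiate. The results are
\begin{gather*}
DC=\frac{2Dy}{y}\left[D\left(\frac{Dq}{q}\right)-atq-ct^2q^2\right],\\
DC=\frac{2Dq}{q(q-1)^2}\left[D^2q-\left(\frac1{2q}+\frac1{q-1}\right)(Dq)^2-(q-1)^2\left(aq+\frac bq\right)\right].
\end{gather*}
Since $D^2q=t^2\ddot q+t\dot q$, the brackets vanish exactly when $P_{\rm III}$ and $P_{\rm V}$ hold, respectively.

For uniqueness, write $(Dy/y)^2=F_0+F_1y+F_2y^2$ and put $Y=1/y$. Then
\[
(DY)^2=F_0Y^2+F_1Y+F_2,\qquad D^2Y=F_0Y+F_1/2.
\]
If $Y=t/\lambda+o(t)$, integrating the second equation twice gives $Y=F_0t/\lambda+o(t)$, so $F_0=1$. This fixes $C$, and hence $F_1$ and $F_2$. The second equation now gives $Y=t/\lambda-F_1/2+\mu/t$ with $\mu$ constant, and the first gives $4\mu/\lambda=F_1^2/4-F_2$.
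\end{proof}

\section{Krall--Laguerre-type polynomials and $P_{\rm III}$}\label{sec3}

Case $(a)$ of Theorem~\ref{main} takes the following form. We write $(z)_n=z(z+1)\cdots(z+n-1)$.

\begin{Theorem}\label{thL}
In case $(a)$, the function $y_n$, $n\geq0$, is given by \eqref{ry} with
\[
N_{n+1}=\frac{(\alpha+2)_n}{n!},\qquad \lambda_n=\frac{(\alpha+1)(\alpha+1)_n}{n!}.
\]
The function $q_n=y_n/t$ is the only solution of $P_{\rm III}$, with the parameters of Theorem~{\rm\ref{main}}$(a)$, such that $q_n\sim\lambda_n/t^2$ as $t\to\infty$. With $r_n$ given by \eqref{rfromy}, we have
\begin{gather}
a_n=(n+r_n)(n+\alpha-r_n)\quad(n\geq1),\qquad b_n=2n+\alpha+1-y_n,\label{Lab}
\end{gather}
and Laguerre's equation is
\[
(x-y_n)\bigl[xg''+(\alpha+2-x)g'+ng\bigr]=xg'+r_ng.
\]
\end{Theorem}

\begin{proof}
By \eqref{N}, $nN_{n+1}=(n+\alpha+1)N_n$. Together with $N_1=1$, this gives $N_{n+1}$ and $\lambda_n$. Equation \eqref{FI} reads
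\[
\left(\frac{Dy_n}{y_n}\right)^2=\frac{y_n^2-2(2n+\alpha+1)y_n}{(\alpha+1)^2}+1,
\]
so Lemma~\ref{lemP}$(i)$ applies with the stated parameters. The rest is Theorem~\ref{one}, with the classical values $A_n=n(n+\alpha)$ and $B_n=2n+\alpha+1$.
\end{proof}

\section{Krall--Jacobi-type polynomials and $P_{\rm V}$}\label{sec4}

We turn to case $(b)$, where $\gamma_n=2n+\alpha+\beta+1$.

\begin{Theorem}\label{thJ}
In case $(b)$, the function $y_n$, $n\geq1$, is given by \eqref{ry} with
\[
N_{n+1}=\frac{(\beta+2)_n(\alpha+\beta+2)_n}{n!\,(\alpha+1)_n},\qquad
\lambda_n=\frac{(\beta+1)(\beta+1)_n(\alpha+\beta+2)_{n-1}}{n!\,(\alpha+1)_n}.
\]
The function $q_n=1-y_n$ is the only solution of $P_{\rm V}$, with the parameters of Theorem~{\rm\ref{main}}$(b)$, such that $1-q_n\sim\lambda_n/t$ as $t\to\infty$. With $r_n$ given by \eqref{rfromy}, we have
\begin{gather}
a_n=\frac{(e_n+r_n)(e_{n-1}+\beta+1-r_n)}{(\gamma_n-1)^2},\qquad
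b_n=\frac12+\frac{\beta^2-\alpha^2+4r_n}{2(\gamma_n^2-1)}-\frac{\gamma_ny_n}{\gamma_n+1},\label{Jab}
\end{gather}
and $b_0=(\beta+1-r_1)/(\alpha+\beta+2)$. Laguerre's equation is
\begin{multline}
(x-y_n)\bigl[x(1-x)g''+(\beta+2-(\alpha+\beta+3)x)g'+n(n+\alpha+\beta+2)g\bigr]\\
=x\bigl[(1-x)g'+ng\bigr]+r_ng.\label{Jode}
\end{multline}
If $\gamma_0\neq0$, the assertions on $P_{\rm V}$ and on Laguerre's equation also hold for $n=0$, with $\lambda_0=(\beta+1)/\gamma_0$.
\end{Theorem}

\begin{proof}
By \eqref{N},
\begin{gather}
n(n+\alpha)N_{n+1}=(n+\beta+1)(n+\alpha+\beta+1)N_n,\label{JN}
\end{gather}
which gives $N_{n+1}$ and $\lambda_n=\kappa^2N_n/\nu_n$ for $n\geq1$. The right-hand side of \eqref{FI} is a quadratic polynomial in $y_n$ with leading coefficient $\gamma_n^2$. Its value at $y_n=1$ is $(2n+\alpha)^2-4n(n+\alpha)=\alpha^2$. Hence Lemma~\ref{lemP}$(ii)$ applies with $2a=\gamma_n^2/\kappa^2$ and $-2b=\alpha^2/\kappa^2$. The rest is Theorem~\ref{one}, with the classical values $B_0=\kappa/m_1$ and
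\[
A_n=\frac{e_n(e_{n-1}+\kappa)}{(\gamma_n-1)^2},\qquad B_n=\frac12+\frac{\beta^2-\alpha^2}{2(\gamma_n^2-1)},\qquad n\geq1.
\]
This is the usual expression for $A_n$, because $\gamma_{n-1}(e_{n-1}+\kappa)=(n+\beta)(n+\alpha+\beta)$.
\end{proof}

\begin{Remark}
For use below, we note that in terms of $q_n$ the relation \eqref{quad} factors:
\begin{gather}
(\nu_n+\gamma_nr_n)q_n=(n+r_n)(n+\alpha+r_n).\label{fac}
\end{gather}
\end{Remark}

\section{Krall--Gegenbauer-type polynomials and $P_{\rm V}$}\label{sec5}

In this section we deduce case $(c)$ from case $(b)$. Put $M_0=M_1=0$ and
\begin{gather}
M_{n+2}=\frac{2(2\alpha+3)_n}{n!},\qquad r_n=\frac{(\alpha+1)M_n}{t+M_n},\qquad n\geq0.\label{M}
\end{gather}

\begin{Theorem}\label{thG}
In case $(c)$, let $n\geq1$ and
\[
y_n=\frac{r_{n+2}-r_n}{n+\alpha+\frac12}=\frac{\lambda_nt}{(t+M_n)(t+M_{n+2})},\qquad
\lambda_n=\frac{4(\alpha+1)(2\alpha+2)_{n-1}}{n!}.
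\]
The function $q_n=1-y_n$ is the only solution of $P_{\rm V}$, with the parameters of Theorem~{\rm\ref{main}}$(c)$, such that $1-q_n\sim\lambda_n/t$ as $t\to\infty$. It determines $r_n$ through
\begin{gather}
2r_n=(\alpha+1)\left(\frac{Dy_n}{y_n}+1\right)-\left(n+\alpha+\frac12\right)y_n.\label{Gr}
\end{gather}
All the $b_n$ vanish,
\begin{gather}
a_1=\frac1{(2\alpha+3)q_1},\qquad a_n=\frac{(n+2r_n)(n+2\alpha-2r_n)}{(4(n+\alpha)^2-1)\,q_n}\quad(n\geq2),\label{Ga}
\end{gather}
and Laguerre's equation is
\begin{multline}
\bigl(1-x^2-y_n\bigr)\bigl[\bigl(1-x^2\bigr)g''-2(\alpha+2)xg'+n(n+2\alpha+3)g\bigr]\\
=2\bigl(1-x^2\bigr)(ng-xg')+4r_ng.\label{Gode}
\end{multline}
\end{Theorem}

\begin{proof}
Write $n=2\ell+j$ with $j\in\{0,1\}$, and let $z=1-x^2$. Since $\int x^2w\dd x=1/(2\alpha+3)$, the map $x\mapsto z$ sends $(2\alpha+3)^jx^{2j}\dd\sigma(x)$ to the measure of case $(b)$ with parameters
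\[
\hat\alpha=j-\tfrac12,\qquad \hat\beta=\alpha,\qquad \hat t=\frac{t}{2(2\alpha+3)^j}.
\]
We mark the objects attached to this measure with a hat. As $\sigma$ is symmetric, all the $b_n$ vanish, and
\begin{gather}
p_n(x)=(-1)^\ell x^j\hat p_\ell(z),\qquad h_n=(2\alpha+3)^{-j}\hat h_\ell.\label{qt}
\end{gather}

We have $\hat\gamma_\ell=n+\alpha+\frac12>0$ and $\{\ell,\ell+\hat\alpha\}=\{\frac n2,\frac{n-1}2\}$. For $\ell\geq1$, \eqref{JN} therefore gives
\[
\frac{\hat N_{\ell+1}}{\hat N_\ell}=\frac{(n+2\alpha+1)(n+2\alpha+2)}{n(n-1)}=\frac{M_{n+2}}{M_n}.
\]
The identity $M_{2\ell+j}=2(2\alpha+3)^j\hat N_\ell$ holds for $\ell=0,1$, and hence for all $\ell$. Thus $r_n(t)=\hat r_\ell(\hat t\,)$ and $y_n(t)=\hat y_\ell(\hat t\,)$. Rescaling $t$ changes neither $D$ nor $P_{\rm V}$ with $c=d=0$. So Theorem~\ref{thJ} gives the assertion on $P_{\rm V}$, with $a=\hat\gamma_\ell^2/(2(\alpha+1)^2)$ and $b=-1/(8(\alpha+1)^2)$, while \eqref{rfromy} gives \eqref{Gr}.

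Next, write $1/(x-s)=(x+s)/(x^2-s^2)$ in the definition of $\varepsilon_n$ and discard the odd part of the integrand. This shows that $\varepsilon_n(x)$ is a nonzero constant times $x^{1-j}\hat\varepsilon_\ell(z)$. Also, $v(x)$ is locally a constant times $x^{1-2j}\hat v(z)$. With \eqref{qt}, it follows that the solutions of \eqref{lae} are the functions $g=x^jG(z)$, where $G$ solves \eqref{Jode} with index $\ell$ and the hatted parameters. From
\[
xg'=x^j\bigl[jG-2(1-z)G_z\bigr],\qquad g''=x^j\bigl[4(1-z)G_{zz}-(4j+2)G_z\bigr],
\]
we get
\begin{gather*}
4x^j\hat L_\ell G=\bigl(1-x^2\bigr)g''-2(\alpha+2)xg'+n(n+2\alpha+3)g,\\
2x^j\bigl[(1-z)G_z+\ell G\bigr]=ng-xg'.
\end{gather*}
Multiplying the equation for $G$ by $4x^j$ now yields \eqref{Gode}.

Finally, \eqref{U} and \eqref{qt} give $h_n/H_n=(t+M_{n+2})/(t+M_n)$ for $n\geq0$. Hence
\begin{gather}
a_n=A_n\,\frac{t+M_{n+2}}{t+M_{n+1}}\cdot\frac{t+M_{n-1}}{t+M_n},\label{Gprod}
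\end{gather}
where the classical values are $A_1=1/(2\alpha+3)$ and $A_n=n(n+2\alpha)/(4(n+\alpha)^2-1)$ for $n\geq2$. Since $q_1=(t+M_2)/(t+M_3)$, this gives $a_1$. For $n\geq2$, we compute as in \eqref{ratio}, using $(i-1)M_{i+1}=(i+2\alpha+1)M_i$ in the first line and \eqref{fac} in the second:
\begin{gather*}
\frac{t+M_{n-1}}{t+M_n}=1-\frac{2r_n}{n+2\alpha},\qquad \frac{t+M_{n+1}}{t+M_n}=1+\frac{2r_n}{n-1},\\
\frac{t+M_{n+2}}{t+M_n}=1+\frac{r_n}{\hat e_\ell}=\frac1{q_n}\left(1+\frac{2r_n}{n}\right)\left(1+\frac{2r_n}{n-1}\right).
\end{gather*}
Substitution in \eqref{Gprod} gives \eqref{Ga}.
\end{proof}

As $t\to\infty$, \eqref{Ga} and \eqref{Gode} again reduce to their classical counterparts. Theorems~\ref{thL}, \ref{thJ} and~\ref{thG} together prove Theorem~\ref{main}.

\section{Haine's formulas for Krall-type polynomials}\label{sec6}

We close by checking that our formulas agree with those of~\cite{H}. For the differential equations, it suffices to insert \eqref{rfromy} into \eqref{ode}, and \eqref{Gr} into \eqref{Gode}. The recurrence coefficients are written in~\cite{H} through auxiliary functions $u_n$ and $v_n$, which we now express in terms of $r_n$. We drop the index $n$ from $y$, $q$, $r$ and $\gamma$.

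In case $(a)$, Haine sets $2u_n=y^2-(2n+1+\alpha)y-(\alpha+1)Dy$. By \eqref{rfromy}, $u_n=-y(n+r)$. So \eqref{Lab} is his formula $a_n=-u_n(u_n+(2n+\alpha)y)/y^2$, with the same $b_n$.

In case $(b)$, put $Z=\kappa Dy/y=2r+\gamma y-\kappa$. His definitions can be written as
\begin{align*}
2(\gamma-1)^2u_n&=\frac yq\bigl[(Z+\gamma q)^2-\alpha^2\bigr],\\
-2(\gamma-1)^2v_n&=2Z+\frac{Z^2-\alpha^2}{q}+\gamma(\gamma-2)(y+1)+2.
\end{align*}
Here $Z+\gamma q=2r+2n+\alpha$, and $Z^2-\alpha^2=q(\kappa^2-\alpha^2-\gamma^2y)$ by \eqref{FI}. Using \eqref{fac}, we obtain
\begin{gather*}
(\gamma-1)^2u_n=2\gamma y(e_n+r),\qquad -2(\gamma-1)^2v_n=4r+\beta^2-\alpha^2+(\gamma-1)^2,\\
-(\gamma-1)^2(2v_n+u_n/y)=2\gamma_{n-1}(e_{n-1}+\kappa-r).
\end{gather*}
Thus \eqref{Jab} is equivalent to his formulas
\[
a_n=-\frac{(\gamma-1)^2u_n(2v_ny+u_n)}{4\gamma_{n-1}\gamma y^2},\qquad b_n=\frac{(1-\gamma)v_n+1-\gamma y}{\gamma+1}.
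\]

In case $(c)$, let $\gamma=2n+2\alpha+1$. Our $y_n$ is his $x_n$, and he sets $(\gamma-1)v_n=\gamma y+(y+2(\alpha+1)Dy)/q$. By \eqref{Gr}, this equals $2y(n+2r)/q$. So \eqref{Ga} is his formula
\[
a_n=\frac{(\gamma-1)^2v_n(2y-v_nq)}{4\gamma(\gamma-2)y^2}.
\]

\begin{Remark}
For $n=1$, the last two expressions for $a_n$ have to be read as limits when $\alpha+\beta=-1$ and $\alpha=-\frac12$, respectively. Formulas \eqref{Jab} and \eqref{Ga} hold for these values as they stand.
\end{Remark}

\end{document}
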